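\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TV}{\mathcal{V}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hth}{\hat{\theta}}

\title{Exact Rates and Sharp Oracle Inequalities\\ for Piecewise Monotone Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
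\maketitle

\begin{abstract}
We consider the estimation of a vector in $\RR^n$ that is nondecreasing on each of $m$ unknown intervals.
Minami (2020) showed that nearly-isotonic regression is minimax up to a logarithmic factor when the intervals have comparable lengths and the signal obeys a growth condition.
We determine the worst-case risk of this estimator, up to absolute constants, for every partition.
The growth condition and the logarithmic factor are unnecessary, but a length condition is needed.
Without one, the term $(m/n)\log(\ee n/m)$ in the minimax rate becomes $\sqrt{m/n}$, however the estimator is tuned.
We then show that penalizing the number of order violations removes this defect.
For every signal, the squared error of the resulting estimator exceeds that of isotonic regression on the best partition into $m$ intervals by $O(\sigma^2m\log(\ee n/m))$, simultaneously for all $m$.
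The leading constant is one, and the remainder has the optimal order for $m\ge3$.
This estimator is adaptively minimax with no growth or length condition and can be computed exactly in near-linear time.
In particular, we answer Minami's question on model selection without sieves.

\medskip\noindent\textbf{keywords}: piecewise monotone function, nearly-isotonic regression, model selection, sharp oracle inequality
\end{abstract}

\tableofcontents

\section{Introduction}

Isotonic regression estimates a nondecreasing signal by projecting the data onto the monotone cone.
It has no tuning parameter, and its risk is well understood \citep{Zhang,CGS,Bellec}.
Many signals, however, increase only between occasional drops whose positions are unknown.
This paper asks how much accuracy is lost by not knowing these positions.
We work in the sequence model
\begin{equation}\label{eq:model}
y=\theta^*+\xi,\qquad \xi\sim N(0,\sigma^2I_n),\qquad n\ge2 .
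\end{equation}

\begin{defi}
A \emph{partition} $\Pi=(A_1,\dots,A_m)$ divides $[n]=\{1,\dots,n\}$ into $|\Pi|=m$ consecutive nonempty intervals, called pieces.
Let $K_\Pi$ be the cone of vectors that are nondecreasing on each piece, and let $\TV_\Pi(\theta)$ be the sum of the total variations of $\theta$ within the pieces.
For $V\ge0$, put
\[
\Theta(\Pi,V)=\{\theta\in K_\Pi:\TV_\Pi(\theta)\le V\},\qquad
\tilde\Theta_n(m,V)=\bigcup_{|\Pi|\le m}\Theta(\Pi,V).
\]
Jumps between pieces are unrestricted.
The \emph{partition oracle} $\hth_\Pi$ is the projection of $y$ onto $K_\Pi$, that is, isotonic regression applied to each piece.
\end{defi}

A standard estimator that does not use $\Pi$ is the \emph{nearly-isotonic regression} of \citet{THT},
\begin{equation}\label{eq:nir}
\hth_\lambda=\argmin_{\theta\in\RR^n}\Big\{\frac12\norm{y-\theta}^2+\lambda\TV_-(\theta)\Big\},
\qquad \TV_-(\theta)=\sum_{i=1}^{n-1}(\theta_i-\theta_{i+1})_+ .
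\end{equation}
Its risk was analyzed by \citet{Minami}.
Theorem 4.7 of that paper states that, for every $\theta$ with $k$ constant pieces and a suitable $\lambda$,
\begin{equation}\label{eq:old1}
\EE\norm{\hth_\lambda-\theta^*}^2\le\norm{\theta-\theta^*}^2+C\sigma^2\Big(k+\frac{nM(\theta)}{k}\Big)\log\frac{\ee n}{k},
\end{equation}
where $M(\theta)$ is large when $\theta$ has short pieces next to its drops.
Corollary 4.12 there deduces that
\begin{equation}\label{eq:old2}
\frac1n\EE\norm{\hth_\lambda-\theta^*}^2\le C\Big\{\Big(\frac{\sigma^2V\log(\ee n/m)}{n}\Big)^{2/3}+\frac{\sigma^2m}{n}\log\frac{\ee n}{m}\Big\}
\end{equation}
for $\theta^*\in K_\Pi$, under three assumptions:
(a) the pieces have equal, or comparable, lengths;
(b) each piece has variation at most $V/m$;
(c) each piece lies below its chord on its left half and above it on its right half.

Minami suggests that the growth condition (c) is unavoidable for \eqref{eq:nir}, and conjectures that a length condition is unavoidable as well (Remark 4.6).
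The same paper asks whether penalized selection among the estimators $\hth_\Pi$ is adaptive without the use of sieves (Section 7.2).
We settle all three points.

\subsection{Summary of theoretical results}

Write
\[
L(m)=m\log\frac{\ee n}{m},\qquad
r_n(V)=\min\Big\{\sigma^2,\Big(\frac{\sigma^2V}{n}\Big)^{2/3}\Big\},\qquad
\Psi_n(m,V)=r_n(V)+\frac{\sigma^2L(m)}{n}.
\]
For $m\ge3$, the minimax mean squared error over $\tilde\Theta_n(m,V)$ is at least $c\Psi_n(m,V)$ by Proposition 3.2 of \citet{Minami}.
(The truncation at $\sigma^2$, the risk of $y$ itself, is implicit there.)

Our first result is the exact order of the risk of nearly-isotonic regression (Corollary \ref{cor:exact}).
For every partition $\Pi$ and every $V\ge0$, its worst-case mean squared error over $\Theta(\Pi,V)$ under optimal tuning is of order
\begin{equation}\label{eq:rho}
\rho(\Pi,V)=\Psi_n(|\Pi|,V)+\sigma^2\sqrt{\frac{H(\Pi)}{n}},
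\qquad H(\Pi)=\sum_{j=1}^{|\Pi|}\frac1{|A_j|}.
\end{equation}
Under (a), the last term is $O(\sigma^2m/n)$.
Hence (b), (c) and the extra logarithm in \eqref{eq:old2} can all be removed.
Assumption (a) can be weakened considerably, but it cannot be dropped.
Over the whole class $\tilde\Theta_n(m,V)$ with $m\ge2$, the exact rate of \eqref{eq:nir} is $r_n(V)+\sigma^2\sqrt{m/n}$, even if $\lambda$ is chosen with knowledge of both $y$ and $\theta^*$.

Our second result removes (a) too, by counting the order violations in \eqref{eq:nir} instead of adding up their sizes.
Let $\hat\Pi$ minimize $\norm{y-\hth_\Pi}^2+48\sigma^2L(|\Pi|-1)$, where $L(0)=0$.
Theorem \ref{thm:ms} shows that, for every $\theta^*\in\RR^n$, with probability at least $1-2/n$,
\begin{equation}\label{eq:main}
\norm{\hth_{\hat\Pi}-\theta^*}^2\le\min_\Pi\Big\{\norm{\hth_\Pi-\theta^*}^2+96\sigma^2L(|\Pi|-1)\Big\}.
\end{equation}
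The comparison is with the realized loss of the partition oracle, and the leading constant is one.
The version in expectation gives \eqref{eq:old1} without the term $M(\theta)$, and it gives the rate $\Psi_n(m,V)$ for all $m$ and $V$ at once.
No estimator has a remainder of smaller order (Proposition \ref{prop:regret}).
For a penalty of the same order, the exact minimizer can be computed in $O(n\log^2n\log\log n)$ operations.

\subsection{Organization}

Section \ref{sec:related} discusses earlier work, and Section \ref{sec:lower} contains the lower bounds.
Upper bounds for nearly-isotonic regression are in Section \ref{sec:nir}, and those for model selection are in Section \ref{sec:ms}.
Section \ref{sec:disc} concludes.
The algorithm and all proofs are in the appendices.

\subsection{Notation}

The letters $c,C$ denote positive absolute constants that may change from line to line, and $\norm{\cdot}$ is the Euclidean norm.
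We write $\nabla_i\theta=\theta_i-\theta_{i+1}$ and $\TV(\theta)=\sum_i|\nabla_i\theta|$, and $\theta_A$ is the restriction of $\theta$ to an interval $A$.
The function $L$ is concave and nondecreasing on $[0,n]$.

The \emph{cuts} of $\Pi=(A_1,\dots,A_m)$ form the set $D(\Pi)=\{\max A_j:j<m\}$.
The partition with no cuts is $\Pi_0$, and $\Pi\vee\Gamma$ is the partition with cuts $D(\Pi)\cup D(\Gamma)$.
We denote the projection onto $K_\Pi$ by $P_\Pi$, abbreviate $P_{\Pi_0}$ to $P$, and set $\RSS(\Pi)=\norm{y-\hth_\Pi}^2$.

The \emph{partial sums} of $u\in\RR^n$ are $U_i=\sum_{j\le i}u_j$ for $0\le i\le n$.
We often use
\begin{equation}\label{eq:abel}
\nabla_iu=2U_i-U_{i-1}-U_{i+1},\qquad\text{and}\qquad
\ip{u}{\theta}=\sum_{i=1}^{n-1}U_i\nabla_i\theta\quad\text{if }U_n=0.
\end{equation}

\section{Related work}\label{sec:related}

Nearly-isotonic regression has been extended to exponential families \citep{MM} and combined with fusion penalties on graphs \citep{Pastukhov}.
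\citet{CG} give a pointwise min--max formula for it, by writing it as a fused lasso with shifted data.
To our knowledge, \eqref{eq:old1} and \eqref{eq:old2} remain the best published risk bounds for piecewise monotone signals.

For the fused lasso, the rate over bounded variation classes goes back to \citet{MvdG}.
Bounds that depend on the spacing of the jumps were proved by \citet{DHL}, \citet{Lin} and \citet{GLCS}, and the harmonic mean of the spacings appears in \citet{OvdG18}.
Our proof of Theorem \ref{thm:nir} combines the interpolation of sign vectors from this literature \citep{DHL,OvdG21} with the level-dependent wavelet thresholds of \citet{DJ}.
The closest lower bound is due to \citet{FG}.
For signals with $s$ jumps at spacing at least $\Delta$, they show that the fused lasso with deterministic tuning has worst-case squared error at least $c\sigma^2\sqrt{sn/\Delta}/\log^5n$.
Theorem \ref{thm:lower} rests on the same conflict between bias and variance.
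It loses no logarithm, and it covers every partition and every tuning rule.

Penalties of order $m\log(\ee n/m)$ come from the theory of \citet{BM}, which gives oracle inequalities with leading constant larger than one.
For general dictionaries this is a real limitation of selection rules \citep{RT}, and \citet{BT} use aggregation to reach leading constant one relative to piecewise constant vectors.
\citet[Theorem 5.1]{Minami} selects a partition together with a discretized bound on the variation of each piece.
The resulting inequality has leading constant three and depends on the resolution of the discretization.
Union bounds over monotone cones are used for unimodal regression by \citet{CL} and \citet{Bellec}, and \citet{GHZ} study penalized least squares for monotone piecewise constant signals.
These results bound the error by an approximation term plus a complexity term.
In contrast, \eqref{eq:main} compares it with the actual error of the nonlinear estimator $\hth_\Pi$.

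On the computational side, \citet{DP} fit alternating monotone sections by dynamic programming, and \citet{HS} use a quadrangle inequality to speed up reduced isotonic regression.
Our algorithm follows the same pattern, with the tools of \citet{Wilber} and \citet{OvL}.

\section{Lower bounds}\label{sec:lower}

\subsection{Lower bound for the nearly-isotonic solution path}

In the following bound the infimum over $\lambda$ is inside the expectation.
It therefore applies to cross-validation and to any other tuning rule.
It also applies to least squares under a constraint on $\TV_-$, which has the same solution path.

\begin{thm}\label{thm:lower}
For every partition $\Pi$ and every $V\ge0$, with $\rho$ as in \eqref{eq:rho},
\[
\sup_{\theta^*\in\Theta(\Pi,V)}\frac1n\EE\inf_{\lambda\ge0}\norm{\hth_\lambda-\theta^*}^2\ge c\,\rho(\Pi,V).
\]
\end{thm}

The last term of $\rho$ comes from signals that alternate between high and low pieces.
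The penalty moves the mean of the $j$th piece by $\lambda/|A_j|$, at a total cost of order $\lambda^2H(\Pi)$.
The noise that the penalty fails to remove costs about $n\sigma^4/\lambda^2$.

\subsection{Lower bounds relative to the partition oracle}

We measure the price of not knowing the partition by the \emph{regret}
\[
\Reg_m(\hth)=\sup_{\theta^*\in\RR^n}\Big\{\EE\norm{\hth-\theta^*}^2-\min_{|\Pi|\le m}\EE\norm{\hth_\Pi-\theta^*}^2\Big\}.
\]

\begin{prop}\label{prop:regret}
There are absolute constants $c>0$ and $n_0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $n\ge n_0$ and $3\le m\le n$, every estimator satisfies $\Reg_m(\hth)\ge c\sigma^2L(m)$.
\item If $2\le m\le cn$, every tuning rule $\hat\lambda$ satisfies $\Reg_m(\hth_{\hat\lambda})\ge c\sigma^2\sqrt{mn}$.
\end{enumerate}
\end{prop}

Part (i) is not implied by the minimax lower bound, because the risk of the oracle can itself be of order $\sigma^2L(m)$.
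Its proof compares leading constants.
Both parts are matched by upper bounds below.

\section{Risk bounds for nearly-isotonic regression}\label{sec:nir}

\subsection{Risk bounds for penalized and constrained estimators}

Given $\Pi=(A_1,\dots,A_m)$ and $\theta\in\RR^n$, set $w_1=w_{m+1}=0$.
For $2\le j\le m$, let $w_j=1$ if $\theta$ drops from the last index of $A_{j-1}$ to the first index of $A_j$, and let $w_j=0$ otherwise.
Define
\[
H(\Pi,\theta)=\sum_{j=1}^m\frac{1\{w_j\ne w_{j+1}\}}{|A_j|}\le H(\Pi).
\]

\begin{thm}\label{thm:nir}
For all $\theta^*,\theta\in\RR^n$, every partition $\Pi$ and every $\lambda>0$,
\begin{equation}\label{eq:nirbound}
\EE\norm{\hth_\lambda-\theta^*}^2\le\norm{\theta-\theta^*}^2+2\lambda\TV_\Pi(\theta)+2\lambda^2H(\Pi,\theta)+4\sigma^2L(|\Pi|)+\frac{Cn\sigma^4}{\lambda^2}.
\end{equation}
The projection of $y$ onto $\{z:\TV_-(z)\le\TV_-(\theta)\}$ satisfies the same bound for every $\lambda>0$.
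\end{thm}

\begin{rmk}
Let $\Pi$ consist of the $k$ constant pieces of $\theta$, so that $\TV_\Pi(\theta)=0$.
The quantity in \eqref{eq:old1}, indexed as in Minami's proofs, is $M(\theta)=\sum_j\max\{1/|A_j|,k/n\}1\{w_j\ne w_{j+1}\}\ge H(\Pi,\theta)$.
After tuning, the remainder in \eqref{eq:nirbound} is at most $C\sigma^2\{L(k)+\sqrt{nH(\Pi,\theta)}\}$, and $2\sqrt{nH(\Pi,\theta)}\le k+nM(\theta)/k$.
Thus Theorem \ref{thm:nir} strengthens \eqref{eq:old1} and its counterpart for the constrained estimator.
\end{rmk}

\subsection{Application to piecewise monotone vectors}

We may take $\theta=\theta^*$ in Theorem \ref{thm:nir}, with no piecewise constant approximation.
The result matches Theorem \ref{thm:lower}.

\begin{cor}\label{cor:exact}
Fix a partition $\Pi$ and $V\ge0$.
If $V\le n\sigma$, let $\lambda_*=\min\{(n\sigma^4/V)^{1/3},\,\sigma(n/H(\Pi))^{1/4}\}$, with $1/0=\infty$.
Otherwise let $\lambda_*=0$.
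Then
\[
c\,\rho(\Pi,V)\le\sup_{\theta^*\in\Theta(\Pi,V)}\frac1n\EE\inf_{\lambda\ge0}\norm{\hth_\lambda-\theta^*}^2
\le\sup_{\theta^*\in\Theta(\Pi,V)}\frac1n\EE\norm{\hth_{\lambda_*}-\theta^*}^2\le C\rho(\Pi,V).
\]
\end{cor}

Nearly-isotonic regression therefore attains the rate $\Psi_n(m,V)$ on $\Theta(\Pi,V)$, where $m=|\Pi|$, if and only if $\sigma^2\sqrt{H(\Pi)/n}=O(\Psi_n(m,V))$.
This single condition replaces (a)--(c).
For fixed $m$, $\sigma$ and $V>0$, it says that every piece has length at least of order $n^{1/3}$, whereas (a) requires order $n$.
For $V=0$, it says that the harmonic mean of the lengths is at least of order $(n/m)/\log^2(\ee n/m)$.
This confirms that a length condition is needed for piecewise constant signals, and identifies it.

\subsection{Comparison with the partition oracle}

The next inequality holds for every realization of the noise and does not involve the variation of the signal.

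\begin{thm}\label{thm:nirreg}
For each $\lambda>0$ there is a function $W_\lambda\ge0$ of $\xi$ alone, with $\EE W_\lambda\le Cn\sigma^4/\lambda^2$, such that for every $\theta^*\in\RR^n$,
\[
\norm{\hth_\lambda-\theta^*}^2\le\min_\Pi\Big\{\norm{\hth_\Pi-\theta^*}^2+113\lambda^2(|\Pi|-1)\Big\}+W_\lambda .
\]
\end{thm}

\begin{cor}\label{cor:whole}
Let $2\le m\le n$ and $\lambda=\sigma(n/m)^{1/4}$.
Then $\Reg_m(\hth_\lambda)\le C\sigma^2\sqrt{mn}$, and for every $V\ge0$,
\[
\sup_{\theta^*\in\tilde\Theta_n(m,V)}\frac1n\EE\norm{\hth_\lambda-\theta^*}^2\le C\Big\{r_n(V)+\sigma^2\sqrt{\frac mn}\Big\}.
\]
For every tuning rule, the reverse of the last inequality holds with $c$ in place of $C$.
\end{cor}

For fixed $m\ge2$, $\sigma$ and $V>0$, the worst-case rate of nearly-isotonic regression is thus $n^{-1/2}$, while the minimax rate is $n^{-2/3}$.

\section{Model selection based estimators}\label{sec:ms}

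We now select a partition by the rule
\begin{equation}\label{eq:select}
\hat\Pi\in\argmin_\Pi\{\RSS(\Pi)+\pen(\Pi)\}.
\end{equation}
We call a penalty \emph{admissible} if, for all partitions $\Pi$ and $\Gamma$,
\begin{equation}\label{eq:adm}
\pen(\Pi)\ge48\sigma^2L(|\Pi|-1),\qquad \pen(\Pi\vee\Gamma)\le\pen(\Pi)+\pen(\Gamma).
\end{equation}
The second condition holds if $\pen(\Pi)=f(|\Pi|-1)$ with $f$ nonnegative, nondecreasing and concave.
In that case $\hth_{\hat\Pi}$ minimizes $\norm{y-\theta}^2+f(\#\{i:\theta_i>\theta_{i+1}\})$, so it is an $\ell_0$ version of \eqref{eq:nir}.
Both $48\sigma^2L(|\Pi|-1)$ and $48\sigma^2L(|\Pi|)$ are admissible.

\subsection{A sharp oracle inequality}

\begin{thm}\label{thm:ms}
There is a function $Z\ge0$ of $\xi$ alone, with
\[
\Pr(Z>4\sigma^2x)\le\frac{2\ee^{-x}}{n}\quad(x\ge0),\qquad \EE Z\le\frac{8\sigma^2}{n},
\]
such that the following statements hold for every realization of $\xi$, every admissible penalty and every minimizer in \eqref{eq:select}.
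\begin{enumerate}[label=(\roman*)]
\item For every $\theta^*\in\RR^n$,
\[
\norm{\hth_{\hat\Pi}-\theta^*}^2\le\min_\Pi\big\{\norm{\hth_\Pi-\theta^*}^2+2\,\pen(\Pi)\big\}+4Z .
\]
\item If $\theta^*\in K_\Pi$, then $\norm{\hth_{\hat\Pi}-\hth_\Pi}^2\le3\,\pen(\Pi)+3Z$.
\end{enumerate}
\end{thm}

Taking $x=0$ gives \eqref{eq:main}.
Part (ii) says that the selected fit stays close to the oracle fit itself, however large the variation of $\theta^*$ is.
For instance, if $\theta^*$ is monotone and the penalty is $48\sigma^2L(|\Pi|-1)$, then $\hth_{\hat\Pi}$ equals the isotonic regression with probability at least $1-2/n$.

The proof rests on a deterministic identity.
Although the residual maps $I-P_\Pi$ are nonlinear, they compose like coordinate projections.

\begin{lem}\label{lem:comp}
For all partitions $\Pi$ and $\Gamma$,
\[
(I-P_\Gamma)\circ(I-P_\Pi)=I-P_{\Pi\vee\Gamma}.
\]
Consequently $g=\hth_{\Pi\vee\Gamma}-\hth_\Pi$ satisfies
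\[
g=P_\Gamma(y-\hth_\Pi)\in K_\Gamma,\qquad \norm g^2=\RSS(\Pi)-\RSS(\Pi\vee\Gamma).
\]
Moreover, the partial sums $G$ of $g$ and $R$ of $y-\hth_\Pi$ satisfy $0\le G\le R$.
\end{lem}

Two piecewise isotonic fits may each have many constant blocks.
By the lemma, their difference lies in $K_\Gamma-K_\Pi$ in a controlled way: each of the two terms has squared norm equal to a decrease in residual sum of squares.
This is why only the number of cuts enters Theorem \ref{thm:ms}.

\subsection{Adaptation and computation}

For computation it is convenient to replace $L$ by a function with few linear pieces.
Let $J\ge0$ be the least integer with $2^J\ge\log n$, and define
\begin{equation}\label{eq:psi}
\psi(d)=\min_{0\le j\le J}\{2^jd+n\exp(-2^j)\},\qquad \pen(\Pi)=48\sigma^2\psi(|\Pi|-1).
\end{equation}

\begin{cor}\label{cor:adapt}
The penalty \eqref{eq:psi} is admissible, and an exact minimizer in \eqref{eq:select} can be computed in $O(n\log^2n\log\log n)$ arithmetic operations.
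For all $1\le m\le n$ and $V\ge0$,
\[
\Reg_m(\hth_{\hat\Pi})\le C\sigma^2L(m),\qquad
\sup_{\theta^*\in\tilde\Theta_n(m,V)}\frac1n\EE\norm{\hth_{\hat\Pi}-\theta^*}^2\le C\Psi_n(m,V).
\]
If $k(\theta)$ denotes the number of constant pieces of $\theta$, then for every $\theta^*\in\RR^n$,
\[
\EE\norm{\hth_{\hat\Pi}-\theta^*}^2\le\inf_{\theta\in\RR^n}\big\{\norm{\theta-\theta^*}^2+C\sigma^2L(k(\theta))\big\}.
\]
\end{cor}

The minimax rate can also be attained without knowing the noise level.

\begin{cor}\label{cor:sigma}
Let $N=\lfloor n/2\rfloor$, and let $\hat\sigma$ be ten times the $\lceil N/4\rceil$th largest of the numbers $(y_{2i-1}-y_{2i})_+$, $1\le i\le N$.
Use $\hat\sigma$ in place of $\sigma$ in \eqref{eq:psi}.
Then, for all $1\le m\le n/16$, $V\ge0$ and $\sigma>0$,
\[
\sup_{\theta^*\in\tilde\Theta_n(m,V)}\frac1n\EE\norm{\hth_{\hat\Pi}-\theta^*}^2\le C\Psi_n(m,V).
\]
\end{cor}

\section{Discussion}\label{sec:disc}

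The unavoidable cost of not knowing a partition into $m\ge3$ monotone pieces is of order $\sigma^2m\log(\ee n/m)$ in squared error.
A penalty on the number of drops incurs no more than this, for any signal.
A penalty on their total size incurs order $\sigma^2\sqrt{mn}$ in the worst case, although it is rate optimal when the pieces are not too short.

\subsection{Non-Gaussian noises}

Theorems \ref{thm:nir}, \ref{thm:nirreg} and \ref{thm:ms} use the noise distribution only through tail bounds for linear forms and upper bounds on $\norm{P_\Pi(\pm\xi)}$.
Suppose that $\EE\exp\ip{\xi}{u}\le\exp(\sigma^2\norm u^2/2)$ for all $u$.
The bounds for linear forms then follow from Chernoff's inequality.
Those for the projections follow from Talagrand's comparison inequality and its tail version \citep[Section 8.6]{Vershynin}.
The three theorems therefore remain valid with larger numerical constants, including the one in \eqref{eq:adm}.

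\subsection{Future directions}

We have not optimized the constant $48$, which is probably too large for practical use.
Like the known minimax lower bound, Proposition \ref{prop:regret}(i) leaves out $m=2$.
Finally, the proof of Lemma \ref{lem:comp} depends on the linear order, and we do not know whether Theorem \ref{thm:ms} has an analogue on grids.

\appendix

\section{Algorithm for the model selection estimator}\label{app:alg}

The appendices use the standard facts collected in Lemma \ref{lem:facts}.

\begin{prop}\label{prop:alg}
For any $y\in\RR^n$ and $\kappa\ge0$, a minimizer of $\RSS(\Pi)+\kappa\psi(|\Pi|-1)$ can be found in $O(n\log^2n\log\log n)$ arithmetic operations and comparisons.
\end{prop}

\begin{proof}
Exchange the minimum over $\Pi$ with the minimum over $j$ in \eqref{eq:psi}.
It then suffices to minimize $\RSS(\Pi)+\gamma|\Pi|$ for $J+1=O(\log\log n)$ values of $\gamma$.
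Let $w(a,b)$ be the residual sum of squares of the isotonic regression of $(y_{a+1},\dots,y_b)$.
We must minimize $\sum_l\{w(a_{l-1},a_l)+\gamma\}$ over sequences $0=a_0<\dots<a_m=n$, with $m$ free.
The algorithm of \citet{Wilber} does this with $O(n)$ operations and evaluations of $w$, provided that
\begin{equation}\label{eq:monge}
w(a,b)+w(a',b')\le w(a,b')+w(a',b)\qquad(a<a'<b<b').
\end{equation}

To prove \eqref{eq:monge}, let $\Pi'$ refine $\Pi$, let $\Gamma$ be any partition, and put $g'=P_\Gamma(y-\hth_{\Pi'})$.
By Lemma \ref{lem:comp}, the partial sums of $g'$, $y-\hth_{\Pi'}$ and $y-\hth_\Pi$ satisfy $0\le G'\le R'\le R$.
By Lemma \ref{lem:facts}(ii), $G'_i>0$ implies $\nabla_i\hth_{\Pi'}=\nabla_i\hth_\Pi=0$.
So $g'$ is orthogonal to both fits, by \eqref{eq:abel}, and
\[
\norm{g'}^2=\ip{y-\hth_{\Pi'}}{g'}=\ip{y-\hth_\Pi}{g'}\le\norm{P_\Gamma(y-\hth_\Pi)}\,\norm{g'} .
\]
Hence $\RSS(\Pi')-\RSS(\Pi'\vee\Gamma)\le\RSS(\Pi)-\RSS(\Pi\vee\Gamma)$.
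Taking $D(\Pi)=\{a,b'\}\cap[n-1]$, $D(\Pi')=D(\Pi)\cup\{a'\}$ and $D(\Gamma)=\{b\}$ gives \eqref{eq:monge}.

It remains to evaluate $w(a,b)$ in $O(\log^2n)$ operations.
Let $Y$ denote the partial sums of $y$.
By Lemma \ref{lem:facts}(ii),
\[
w(a,b)=\sum_{a<i\le b}y_i^2-\sum_{(p,q)}\frac{(Y_q-Y_p)^2}{q-p},
\]
where $(p,q)$ ranges over the edges of the lower convex hull of $\{(i,Y_i):a\le i\le b\}$.
The first sum is read from precomputed prefix sums.
For each dyadic range of indices, store the edges of its lower hull in a balanced search tree, with subtree totals of $(Y_q-Y_p)^2/(q-p)$.
Since the points are sorted, this takes $O(n\log n)$ operations in all.

Any range $[a,b]$ is a disjoint union of $O(\log n)$ dyadic ranges.
Two hulls separated by a vertical line can be merged in $O(\log n)$ operations, by finding their common tangent, splitting both trees and concatenating \citep{OvL}.
We copy the nodes that change, so the stored trees stay intact.
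After $O(\log n)$ merges, the second sum is available at the root.
\end{proof}

\section{Proofs in Section \ref{sec:lower}}

We first introduce a vector that is also used in Appendix \ref{app:nir}.
Given $\Pi$ and $\theta$, put $s_0=s_n=0$ and $s_i=1\{\nabla_i\theta>0\}$ for $i\in D(\Pi)$.
Define the other $s_i\in[0,1]$ by linear interpolation.
Let $v=v(\Pi,\theta)$ be the vector with partial sums $s$.
It is constant on each piece of $\Pi$, and
\begin{equation}\label{eq:v}
\norm v^2=H(\Pi,\theta).
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}

Write $m=|\Pi|$, $H=H(\Pi)$ and $T=\sup_{\theta^*\in\Theta(\Pi,V)}\EE\inf_\lambda\norm{\hth_\lambda-\theta^*}^2$.

\medskip\noindent\textbf{Step 1: Reduction to isotonic regression for monotone signals.}
Let $R$ and $S$ be the partial sums of $y-Py$ and $y-\hth_\lambda$.
The partial sums of $\hth_\lambda-Py$ are $R-S$.
They are nonnegative by Lemma \ref{lem:diff} below, and at most $R$ because $S\ge0$.
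Lemma \ref{lem:facts}(ii) now gives $P\hth_\lambda=Py$.
Since projections are nonexpansive,
\begin{equation}\label{eq:dom}
\inf_\lambda\norm{\hth_\lambda-\theta^*}\ge\norm{Py-\theta^*}\qquad\text{for nondecreasing }\theta^*.
\end{equation}

\noindent\textbf{Step 2: The logarithmic term.}
Let $\theta^*$ equal $jh$ on $A_j$, where $h>0$.
This vector is nondecreasing and belongs to $\Theta(\Pi,0)$.
For fixed $\xi$ and large $h$, the vector $P_\Pi y=\theta^*+P_\Pi\xi$ is nondecreasing, so it equals $Py$.
Let $h\to\infty$.
By \eqref{eq:dom}, Fatou's lemma and Lemma \ref{lem:facts}(iv),
\begin{equation}\label{eq:lb1}
T\ge\EE\norm{P_\Pi\xi}^2\ge\frac{\sigma^2}{2}\sum_j\log(\ee|A_j|).
\end{equation}

\noindent\textbf{Step 3: The variation term.}
We show that $T\ge c\,nr_n(V)$.
Let $k$ be the integer part of $nr_n(V)/\sigma^2=\min\{n,(nV^2/\sigma^2)^{1/3}\}$.
If $k=0$, the claim follows from \eqref{eq:lb1}.
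Otherwise split $[n]$ into $k$ intervals with lengths in $[n/(2k),2n/k]$.
On the $j$th interval let $\theta^*$ equal $(j-1+\omega_j)\sigma\sqrt{k/n}$, where the $\omega_j$ are independent and uniform on $\{0,1\}$.
Each such vector is nondecreasing with variation at most $\sigma k^{3/2}/\sqrt n\le V$, so it lies in $\Theta(\Pi,V)$.
The Bayes risk is a sum over $k$ two-point Gaussian problems, each with separation between $\sigma/\sqrt2$ and $\sqrt2\sigma$.
It is therefore at least $ck\sigma^2$, and \eqref{eq:dom} proves the claim.

\medskip\noindent\textbf{Step 4: The length term.}
We show that $T\ge c\sigma^2\sqrt{nH}$.
For $m=1$ this follows from \eqref{eq:lb1}, so let $m\ge2$.
Consider the two signals that take the values $0$ and $2\sigma\sqrt n$ on alternate pieces.
Each interior piece contributes to $H(\Pi,\cdot)$ for both signals, and each end piece contributes for one of them.
So one of the two, which we take as $\theta^*$, has $\norm v^2\ge H/2$ for $v=v(\Pi,\theta^*)$.

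Put $\ell=\lceil\sqrt{n/H}\rceil$ and $q=\lfloor n/\ell\rfloor$.
Since $1/n\le H\le n$, we have $1\le\ell\le n$ and
\[
\tfrac14\sqrt{nH}\le q\le\sqrt{nH}\le\ell H .
\]
Fix $q$ disjoint intervals of length $\ell$.
Let $B\le q$ be the number of them on which the sum of the noise has absolute value at least $2\sigma\sqrt\ell$.
We claim that
\begin{equation}\label{eq:lb2}
\inf_\lambda\norm{\hth_\lambda-\theta^*}^2\ge\tfrac12\sigma^2B\cdot1\{\ip{\xi}{v}\le0\}.
\end{equation}

Suppose first that $\lambda\le\sigma\sqrt\ell$.
By Lemma \ref{lem:facts}(i), the sum of $y-\hth_\lambda$ over any interval is at most $\lambda$ in absolute value.
On each interval counted by $B$, the sum of $\hth_\lambda-\theta^*$ is then at least $\sigma\sqrt\ell$ in absolute value.
By Cauchy--Schwarz, the squared error is at least $\sigma^2B$.

Now let $\lambda>\sigma\sqrt\ell$ and $\ip{\xi}{v}\le0$.
We may assume that $\norm{\hth_\lambda-\theta^*}<\sigma\sqrt n$, since $B\le n$.
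Then $\nabla_i\hth_\lambda$ has the same strict sign as $\nabla_i\theta^*$ at each cut, so $S_i=\lambda s_i$ there.
Because $v$ is constant on each piece, $\ip{y-\hth_\lambda}{v}=\lambda\norm v^2$.
Hence $\ip{\hth_\lambda-\theta^*}{v}\le-\lambda\norm v^2$, and the squared error is at least $\lambda^2\norm v^2\ge\sigma^2\ell H/2\ge\sigma^2B/2$.
This proves \eqref{eq:lb2}.

The variable $B$ is unchanged when $\xi$ is replaced by $-\xi$.
The right side of \eqref{eq:lb2} thus has expectation $\sigma^2\EE B/4=c\sigma^2q$, as required.

\medskip\noindent\textbf{Step 5: Conclusion.}
The arithmetic--geometric mean inequality gives $\sum_j\log|A_j|\ge m\log(m/H)$.
Therefore
\[
L(m)-\sum_j\log(\ee|A_j|)\le2m\log\frac{\sqrt{nH}}{m}\le\sqrt{nH}.
\]
Combining this with Steps 2--4 yields $T\ge c\,n\rho(\Pi,V)$. \qed

\subsection{Proof of Proposition \ref{prop:regret}}

(i) We use a sparse prior of the kind familiar from \citet{DJHS}.
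Let $N_0$ be a large absolute integer and $n\ge n_0=2N_0$.
Put $d=\min\{m-1,\lfloor n/N_0\rfloor\}\ge2$ and $N=\lfloor n/d\rfloor\ge N_0$.
In each of $d$ disjoint blocks of length $N$, independently, place one spike of height $h=\sigma\sqrt{1.9\log N}$ at a uniform position.
Set all other coordinates of $\theta^*$ to zero.

Consider one block, and let $I$ be the position of its spike.
The posterior probability of this position satisfies
\[
\pi_I\le\exp\Big\{\frac{h}{\sigma^2}\Big(y_I-\max_{i\ne I}y_i\Big)\Big\},
\]
where the maximum is over the block.
As $N\to\infty$, we have $y_I=h+O_P(\sigma)$, while the maximum is $(1+o_P(1))\sigma\sqrt{2\log N}$.
Hence $\pi_I\to0$ in probability.
The Bayes risk in the block is at least $h^2\EE(1-\pi_I)^2$.
For large $N_0$, the total Bayes risk is thus at least $1.8\sigma^2d\log N$.

For each signal in the support of the prior, let $\Pi$ have a cut immediately after each spike (other than a spike at $n$).
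Then $|\Pi|\le m$ and $\theta^*\in K_\Pi$.
The signal is constant on the pieces of a refinement made of $d$ singletons and at most $d+1$ other intervals.
By Lemma \ref{lem:facts}(iv) and (v), and because $d\ge2$ and $n/d\le2N$,
\[
\EE\norm{\hth_\Pi-\theta^*}^2\le\sigma^2\{d+L(d+1)\}\le\sigma^2d\{1+1.5\log(2\ee N)\}.
\]
For large $N_0$, the regret is therefore at least $0.1\sigma^2d\log(2\ee N)\ge0.1\sigma^2L(d)$.
Finally, $L(d)\ge(d/m)L(m)\ge L(m)/(2N_0)$.

(ii) Let $\Pi$ consist of $m-1$ singletons and one further interval, so that $H(\Pi)\ge m/2$.
At the signal of Step 4 above, every tuning rule has expected squared error at least $c\sigma^2\sqrt{mn}$.
The expected squared error of $\hth_\Pi$ is at most $\sigma^2L(m)$.
The claim follows because $L(m)/\sqrt{mn}\to0$ as $m/n\to0$. \qed

\section{Proofs in Section \ref{sec:nir}}\label{app:nir}

For any $\hth,\theta\in\RR^n$ and $u=\hth-\theta$, expanding the squares gives
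\begin{equation}\label{eq:basic}
\norm{\hth-\theta^*}^2-\norm{\theta-\theta^*}^2=2\ip{\xi}{u}-\norm u^2-2\ip{y-\hth}{u}.
\end{equation}
We bound the right side in terms of two functionals, defined for vectors $z$ of any length:
\[
\Phi_\lambda(z)=\sup_{u:\,\sum_iu_i=0}\{2\ip zu-\norm u^2-\lambda\TV(u)\},\qquad
\Phi^-_\lambda(z)=\sup_u\{2\ip zu-\norm u^2-\lambda\TV_-(u)\}.
\]
Their expectations are bounded in Lemma \ref{lem:noise}.

\subsection{Proof of Theorem \ref{thm:nir} and Corollary \ref{cor:exact}}

Let $\hth$ be either estimator in the theorem, and put $u=\hth-\theta$.
In both cases
\begin{equation}\label{eq:subg}
\ip{y-\hth}{u}\ge\lambda\{\TV_-(\theta+u)-\TV_-(\theta)\}.
\end{equation}
For the penalized estimator this holds because $y-\hth\in\lambda\partial\TV_-(\hth)$.
For the constrained one, the left side is nonnegative and the right side is nonpositive.

Let $s$ and $v=v(\Pi,\theta)$ be as in \eqref{eq:v}, and write $\delta_i=(\nabla_i\theta+\nabla_iu)_+-(\nabla_i\theta)_+$.
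At a cut, convexity gives $\delta_i\ge s_i\nabla_iu$.
At any other index,
\[
\delta_i\ge(\nabla_iu)_+-|\nabla_i\theta|
=s_i\nabla_iu+(1-s_i)(\nabla_iu)_++s_i(-\nabla_iu)_+-|\nabla_i\theta| .
\]
Since $s$ is monotone on each piece, the sets $\{i\in A_j:s_i\le1/2\}$ and $\{i\in A_j:s_i>1/2\}$ are intervals.
Let $\mathcal B$ be the collection of the nonempty ones.
Put $\epsilon_B=1$ for intervals of the first kind and $\epsilon_B=-1$ for those of the second.
Summing over $i$ and using \eqref{eq:abel}, we get
\[
\TV_-(\theta+u)-\TV_-(\theta)\ge\ip vu-\TV_\Pi(\theta)+\frac12\sum_{B\in\mathcal B}\TV_-(\epsilon_Bu_B).
\]
Insert this into \eqref{eq:subg} and \eqref{eq:basic}, and use $-2\lambda\ip vu\le2\lambda^2\norm v^2+\norm u^2/2$.
The left side of \eqref{eq:basic} is then at most
\[
2\lambda\TV_\Pi(\theta)+2\lambda^2H(\Pi,\theta)
+\sum_{B\in\mathcal B}\Big\{2\ip{\xi_B}{u_B}-\frac12\norm{u_B}^2-\lambda\TV_-(\epsilon_Bu_B)\Big\}.
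\]
Substituting $u_B=2\epsilon_Bu'$ shows that each summand is at most $2\Phi^-_\lambda(\epsilon_B\xi_B)$.
The collection $\mathcal B$ and the signs are deterministic, and $\sum_B\log(\ee|B|)\le2\sum_j\log(\ee|A_j|)\le2L(|\Pi|)$.
Lemma \ref{lem:noise} now gives \eqref{eq:nirbound}.

In Corollary \ref{cor:exact}, the first inequality is Theorem \ref{thm:lower}, and the second is trivial.
If $V>n\sigma$, then $\hth_{\lambda_*}=y$ has mean squared error $\sigma^2=r_n(V)$.
Otherwise take $\theta=\theta^*$ in \eqref{eq:nirbound}.
Each of $\lambda_*V$, $\lambda_*^2H(\Pi)$ and $n\sigma^4/\lambda_*^2$ is at most $nr_n(V)+\sigma^2\sqrt{nH(\Pi)}$, which proves the third inequality. \qed

\subsection{Proof of Theorem \ref{thm:nirreg} and Corollary \ref{cor:whole}}

The main step is to bound the total variation of the difference between the two fits.

\begin{lem}\label{lem:diff}
Let $\lambda\ge0$, $D=D(\Pi)$, $d=|D|$, $u=\hth_\lambda-\hth_\Pi$ and $\Lambda=\sum_{i\notin D}(\nabla_i\hth_\lambda)_+$.
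Then $\sum_iu_i=0$ and
\[
\TV(u)\le2\Lambda+11\sqrt d\,\norm u .
\]
If $d=0$, all partial sums of $u$ are nonnegative.
\end{lem}

\begin{proof}
Let $R$ and $S$ be the partial sums of $y-\hth_\Pi$ and $y-\hth_\lambda$, as described in Lemma \ref{lem:facts}(i) and (ii).
The partial sums of $u$ are $U=R-S$, and $U_0=U_n=0$.
Let $\mathcal N=\{i:U_i<0\}$.
For $i\in\mathcal N\setminus D$ we have $S_i>0$, so $\nabla_i\hth_\lambda\ge0\ge\nabla_i\hth_\Pi$.
Thus
\begin{equation}\label{eq:concave}
\nabla_iu=2U_i-U_{i-1}-U_{i+1}\ge0\qquad(i\in\mathcal N\setminus D).
\end{equation}
A concave sequence with nonnegative endpoints is nonnegative.
Hence each maximal interval of $\mathcal N$ contains a cut, and there are at most $d$ such intervals.
In particular, $\mathcal N$ is empty when $d=0$.

Let $E$ consist of $D$ and the indices in $[n-1]\setminus\mathcal N$ that are adjacent to $\mathcal N$.
Then $|E|\le3d$.
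For $i\in[n-1]\setminus(\mathcal N\cup E)$, the numbers $U_{i-1},U_i,U_{i+1}$ are nonnegative.
If $R_i=0$, then $U_i=-S_i$ must vanish, so $\nabla_iu\le0$.
If $R_i>0$, then $\nabla_i\hth_\Pi=0$, so $\nabla_iu=\nabla_i\hth_\lambda$.
These indices therefore contribute at most $\Lambda$ to $\TV_-(u)$.

The set $\mathcal N\cup E$ is a disjoint union of at most $5d$ intervals: the singletons of $E$ and the at most $2d$ maximal intervals of $\mathcal N\setminus D$.
By \eqref{eq:concave} and telescoping, such an interval $[p,q]$ contributes at most $|u_p|+|u_{q+1}|$.
The left endpoints are distinct, and so are the right endpoints.
Cauchy--Schwarz gives $\TV_-(u)\le\Lambda+2\sqrt{5d}\,\norm u$.

Finally, $\TV(u)=2\TV_-(u)+u_n-u_1$.
If $d=0$, then $u_n-u_1=-U_{n-1}-U_1\le0$.
If $d\ge1$, we use $u_n-u_1\le\sqrt2\norm u$ and $4\sqrt5+\sqrt2<11$.
\end{proof}

To prove the theorem, fix $\Pi$ and keep this notation.
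For $i\notin D$ we have $S_i\nabla_iu\ge S_i\nabla_i\hth_\lambda=\lambda(\nabla_i\hth_\lambda)_+$.
For $i\in D$ we have $|S_i\nabla_iu|\le\lambda(|u_i|+|u_{i+1}|)$.
By \eqref{eq:abel} and the lemma,
\[
2\ip{y-\hth_\lambda}{u}\ge2\lambda\Lambda-4\lambda\sqrt d\,\norm u
\ge\lambda\TV(u)-15\lambda\sqrt d\,\norm u
\ge\lambda\TV(u)-\tfrac12\norm u^2-113\lambda^2d .
\]
Now \eqref{eq:basic} with $\theta=\hth_\Pi$ gives
\[
\norm{\hth_\lambda-\theta^*}^2-\norm{\hth_\Pi-\theta^*}^2
\le113\lambda^2d+2\ip\xi u-\tfrac12\norm u^2-\lambda\TV(u)\le113\lambda^2d+2\Phi_\lambda(\xi).
\]
Theorem \ref{thm:nirreg} follows from Lemma \ref{lem:noise}, with $W_\lambda=2\Phi_\lambda(\xi)$.

The upper bounds in Corollary \ref{cor:whole} follow from the theorem, Lemma \ref{lem:facts}(vi) and $L(m)\le2\sqrt{mn}$.
For the lower bound, apply Theorem \ref{thm:lower} to a partition into $m-1$ singletons and one further interval. \qed

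\section{Proofs in Section \ref{sec:ms}}

\subsection{Proof of Lemma \ref{lem:comp}}

Fix any $y\in\RR^n$ and put $\Pi'=\Pi\vee\Gamma$.
Let $R$ and $R'$ be the partial sums of $y-\hth_\Pi$ and $y-\hth_{\Pi'}$, so that $g=\hth_{\Pi'}-\hth_\Pi$ has partial sums $G=R-R'$.
On each piece of $\Pi'$, the partial sums of $\hth_\Pi$ form a convex minorant of those of $y$, and the partial sums of $\hth_{\Pi'}$ form the greatest such minorant.
Hence $0\le R'\le R$, that is, $0\le G\le R$.

We first check that $g\in K_\Gamma$.
Let $i\in[n-1]\setminus D(\Gamma)$.
If $R_i=0$, then $G_i=0$ and $\nabla_ig=-G_{i-1}-G_{i+1}\le0$.
If $R_i>0$, then $i\notin D(\Pi)$ and $\nabla_i\hth_\Pi=0$.
In this case $i$ is not a cut of $\Pi'$, so $\nabla_ig=\nabla_i\hth_{\Pi'}\le0$.

Next, the partial sums of $(y-\hth_\Pi)-g$ are $R'$.
They are nonnegative and vanish on $D(\Gamma)\cup\{n\}$.
If $R'_i>0$, then also $R_i>0$, so $\nabla_i\hth_{\Pi'}=\nabla_i\hth_\Pi=0$ and $\nabla_ig=0$.
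By Lemma \ref{lem:facts}(ii), $g=P_\Gamma(y-\hth_\Pi)$, which is the asserted identity.
The formula for $\norm g^2$ follows from the orthogonality in Lemma \ref{lem:facts}(iii). \qed

\subsection{Controlling the noise}

Define
\[
Z=\max_{\Gamma\ne\Pi_0}\ \max_{\epsilon=\pm1}\big(\norm{P_\Gamma(\epsilon\xi)}^2-12\sigma^2L(|\Gamma|-1)\big)_+ .
\]
Suppose that $\Gamma$ has $d\ge1$ cuts.
The map $\xi\mapsto\norm{P_\Gamma(\epsilon\xi)}$ is $1$-Lipschitz, and its mean is at most $\sigma\sqrt{L(d+1)}\le\sigma\sqrt{2L(d)}$.
By Gaussian concentration, with probability at least $1-\ee^{-t}$,
\[
\norm{P_\Gamma(\epsilon\xi)}^2\le\sigma^2\big(\sqrt{2L(d)}+\sqrt{2t}\big)^2\le4\sigma^2\{L(d)+t\}.
\]
Take $t=2L(d)+x$.
There are $\binom{n-1}{d}\le\ee^{L(d)}$ partitions with $d$ cuts, so
\[
\Pr(Z>4\sigma^2x)\le2\ee^{-x}\sum_{d=1}^{n-1}\Big(\frac{d}{\ee n}\Big)^d
\le\frac{2\ee^{-x}}{n}\sum_{d\ge1}d\ee^{-d}\le\frac{2\ee^{-x}}n .
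\]
Integration gives $\EE Z\le8\sigma^2/n$.
For every admissible penalty, the definition of $Z$ implies
\begin{equation}\label{eq:Z}
\norm{P_\Gamma(\pm\xi)}^2\le\tfrac14\pen(\Gamma)+Z\qquad(\Gamma\ne\Pi_0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:ms}}

Fix $\Pi$, and let $\Pi'=\Pi\vee\hat\Pi$, $p=\pen(\Pi)$ and $\hat p=\pen(\hat\Pi)$.
Define
\[
g=\hth_{\Pi'}-\hth_\Pi,\qquad \hat g=\hth_{\Pi'}-\hth_{\hat\Pi},\qquad b=\norm g^2,\qquad a=\norm{\hat g}^2 .
\]
Lemma \ref{lem:comp} gives
\[
g\in K_{\hat\Pi},\qquad \hat g\in K_\Pi,\qquad b=\RSS(\Pi)-\RSS(\Pi'),\qquad a=\RSS(\hat\Pi)-\RSS(\Pi').
\]
Compare $\hat\Pi$ in \eqref{eq:select} first with $\Pi'$ and then with $\Pi$.
Using \eqref{eq:adm}, we obtain
\begin{equation}\label{eq:two}
a\le\pen(\Pi')-\hat p\le p,\qquad a-b+\hat p\le p .
\end{equation}

(i) If $\hat\Pi\ne\Pi_0$, then Lemma \ref{lem:facts}(iii) and \eqref{eq:Z} give
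\[
2\ip\xi g\le2\norm{P_{\hat\Pi}\xi}\sqrt b\le\frac b2+2\norm{P_{\hat\Pi}\xi}^2\le\frac b2+\frac{\hat p}2+2Z .
\]
If $\hat\Pi=\Pi_0$, then $g=0$ and the final bound is trivial.
In the same way, $-2\ip{\xi}{\hat g}\le a/2+p/2+2Z$.
Since $\hth_{\hat\Pi}-\hth_\Pi=g-\hat g$,
\begin{align*}
\norm{\hth_{\hat\Pi}-\theta^*}^2-\norm{\hth_\Pi-\theta^*}^2
&=\RSS(\hat\Pi)-\RSS(\Pi)+2\ip{\xi}{g-\hat g}\\
&\le a-b+\tfrac12(a+b+p+\hat p)+4Z\\
&=a+\tfrac12(a-b+\hat p)+\tfrac12p+4Z .
\end{align*}
By \eqref{eq:two}, this is at most $2p+4Z$.

(ii) Let $\theta^*\in K_\Pi$, and let $G$ be the partial sums of $g$.
If $G_i>0$, then Lemma \ref{lem:comp} and Lemma \ref{lem:facts}(ii) show that $i\notin D(\Pi)$ and $\nabla_i\hth_\Pi=0$.
Hence $\nabla_i(\theta^*-\hth_\Pi)\le0$ at every such $i$, and \eqref{eq:abel} gives $\ip{\theta^*-\hth_\Pi}{g}\le0$.
Therefore
\[
b=\ip{y-\hth_\Pi}{g}\le\ip\xi g\le\norm{P_{\hat\Pi}\xi}\sqrt b .
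\]
By \eqref{eq:Z}, $b\le\hat p/4+Z$; this also holds when $\hat\Pi=\Pi_0$, since then $b=0$.
By \eqref{eq:two}, $\hat p\le p+b$, so $b\le(p+4Z)/3$.
We conclude that $\norm{g-\hat g}^2\le2a+2b\le\frac83(p+Z)$. \qed

\subsection{Proof of Corollary \ref{cor:adapt}}

The function $\psi$ is nonnegative, nondecreasing and concave.
For $1\le d\le n$ we have $L(d)=\min_{t\in\RR}\{td+n\ee^{-t}\}\le\psi(d)$, so the penalty is admissible.
Taking the least $j\ge0$ with $2^j\ge\log(n/d)$ shows that $\psi(d)\le(2^j+1)d\le2L(d)$.
Theorem \ref{thm:ms}(i) therefore yields, for every $\Pi$ and $\theta^*$,
\[
\EE\norm{\hth_{\hat\Pi}-\theta^*}^2\le\EE\norm{\hth_\Pi-\theta^*}^2+192\sigma^2L(|\Pi|)+\frac{32\sigma^2}{n}.
\]
This proves the regret bound.
The bound over $\tilde\Theta_n(m,V)$ follows from Lemma \ref{lem:facts}(vi).
For the last bound, let $\Pi$ consist of the constant pieces of $\theta$, and use Lemma \ref{lem:facts}(iv) and (v).
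The running time is given by Proposition \ref{prop:alg}. \qed

\subsection{Proof of Corollary \ref{cor:sigma}}

Let $\theta^*\in\Theta(\Pi,V)$ with $|\Pi|\le m$, and put $p=48\hat\sigma^2\psi(|\Pi|-1)$.
At most $m-1\le N/8$ of the pairs $(2i-1,2i)$ are separated by a cut of $\Pi$.
Every other pair satisfies $(y_{2i-1}-y_{2i})_+\le|\xi_{2i-1}-\xi_{2i}|$.
At least $N/8$ pairs thus have $|\xi_{2i-1}-\xi_{2i}|\ge\hat\sigma/10$.
Summing squares gives $\EE\hat\sigma^2\le1600\sigma^2$, so $\EE p\le C\sigma^2L(m)$.
Whatever the value of $\hat\sigma$, we have $\RSS(\hat\Pi)\le\RSS(\Pi)+p\le\norm\xi^2+p$, and hence
\begin{equation}\label{eq:crude}
\norm{\hth_{\hat\Pi}-\theta^*}^2\le4\norm\xi^2+2p .
\end{equation}
If $V>N\sigma/100$, then $r_n(V)\ge c\sigma^2$, and \eqref{eq:crude} proves the claim.

Otherwise, at least $N(1-1/8-1/10)=0.775N$ pairs satisfy $\theta^*_{2i}-\theta^*_{2i-1}\le\sigma/10$.
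Each of them, independently, has $y_{2i-1}-y_{2i}\ge\sigma/10$ with probability at least $\Pr(\xi_1-\xi_2\ge\sigma/5)>0.44$.
Since $0.775\cdot0.44>1/4$, Hoeffding's inequality gives $\Pr(\hat\sigma<\sigma)\le\ee^{-cn}$.
When $\hat\sigma\ge\sigma$, the penalty is admissible, and Theorem \ref{thm:ms} applies because it holds for each realization of $\xi$.
Together with \eqref{eq:crude}, this gives
\[
\norm{\hth_{\hat\Pi}-\theta^*}^2\le\norm{\hth_\Pi-\theta^*}^2+2p+4Z+4\norm\xi^21\{\hat\sigma<\sigma\}.
\]
By Cauchy--Schwarz, the last term has expectation at most $C\sigma^2$.
Lemma \ref{lem:facts}(vi) completes the proof. \qed

\section{Auxiliary lemmas}

\begin{lem}[Standard facts]\label{lem:facts}
Let $\Pi=(A_1,\dots,A_m)$ be a partition and $z\in\RR^n$.
\begin{enumerate}[label=(\roman*)]
\item The partial sums $S$ of $y-\hth_\lambda$ satisfy $S_n=0$ and $0\le S_i\le\lambda$.
Moreover, $S_i=\lambda$ if $\nabla_i\hth_\lambda>0$, and $S_i=0$ if $\nabla_i\hth_\lambda<0$.
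\item A vector $g\in K_\Pi$ equals $P_\Pi z$ if and only if the partial sums of $z-g$ are nonnegative, vanish on $D(\Pi)\cup\{n\}$, and vanish at every $i$ with $\nabla_ig\ne0$.
For each piece $\{a+1,\dots,b\}$, the partial sums of $P_\Pi z$ on $\{a,\dots,b\}$ form the greatest convex minorant of those of $z$.
\item We have $\ip{z-P_\Pi z}{P_\Pi z}=0$, and $\ip zg\le\norm{P_\Pi z}\,\norm g$ for all $g\in K_\Pi$.
\item We have $\frac12\sum_j\log(\ee|A_j|)\le\sigma^{-2}\EE\norm{P_\Pi\xi}^2\le\sum_j\log(\ee|A_j|)\le L(m)$.
\item If $\theta\in K_\Pi$ is constant on the pieces of a refinement $\Pi'$ of $\Pi$, then
$\norm{\hth_\Pi-\theta^*}^2\le\norm{\theta-\theta^*}^2+\norm{P_{\Pi'}\xi}^2$.
\item If $\theta^*\in\Theta(\Pi,V)$, then $\EE\norm{\hth_\Pi-\theta^*}^2\le Cn\Psi_n(m,V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are the optimality conditions of the two problems; see \citet{THT} and \citet[Chapter 1]{RWD}.
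Part (iii) holds for every closed convex cone.
Part (iv) follows from Jensen's inequality and the fact that the monotone cone in $\RR^\ell$ has statistical dimension $\sum_{i=1}^\ell1/i$ \citep{ALMT}.
Part (v) is due to \citet{Bellec}.
It follows from \eqref{eq:basic} and (iii), because $u=\hth_\Pi-\theta$ lies in $K_{\Pi'}$ and $\ip{y-\hth_\Pi}{u}\ge0$.

For (vi), isotonic regression of a nondecreasing vector with length $\ell$ and variation $V'$ has expected squared error at most $C\{\sigma^{4/3}\ell^{1/3}V'^{2/3}+\sigma^2\log(\ee\ell)\}$ \citep{Zhang}.
Sum this over the pieces and apply H\"older's inequality.
The truncation in $r_n$ follows from $\norm{\hth_\Pi-\theta^*}\le\norm\xi$.
\end{proof}

\begin{lem}\label{lem:noise}
Let $\zeta\sim N(0,\sigma^2I_\ell)$, $\ell\ge1$ and $\lambda>0$.
Then
\[
\EE\Phi_\lambda(\zeta)\le\frac{C\ell\sigma^4}{\lambda^2},\qquad
\EE\Phi^-_\lambda(\zeta)\le\sigma^2\log(\ee\ell)+\frac{C\ell\sigma^4}{\lambda^2}.
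\]
\end{lem}

\begin{proof}
Bisect $[\ell]$ recursively, as evenly as possible, until only singletons remain.
Let $\mathcal I_k$ be the set of intervals at depth $k\ge0$ with at least two elements.
These intervals are disjoint, there are at most $2^k$ of them, and each has length at most $2\ell2^{-k}$.
For such an interval $I$ with halves $I_1,I_2$, let $h_I$ be a unit vector with zero sum that is supported on $I$ and constant on each half.
The vectors $h_I$ form an orthonormal basis of $\{u:\sum_iu_i=0\}$.
Writing $\bar u_{I_1},\bar u_{I_2}$ for the averages of $u$ over the halves, we have
\[
|\ip{h_I}{u}|=\sqrt{\frac{|I_1||I_2|}{|I|}}\,|\bar u_{I_1}-\bar u_{I_2}|\le\frac12\sqrt{|I|}\,\TV(u_I).
\]
Put $x=\ell\sigma^2/\lambda^2$, $a_k=2^k/x$ and $t_k=\frac\sigma{10}a_k^{1/4}1\{a_k\ge1\}$.
Then
\[
2\sum_kt_k\sum_{I\in\mathcal I_k}|\ip{h_I}{u}|
\le\TV(u)\sum_kt_k\sqrt{2\ell2^{-k}}
=\frac{\sqrt2}{10}\lambda\TV(u)\sum_{k:\,a_k\ge1}a_k^{-1/4}\le\lambda\TV(u).
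\]
Maximizing over each coefficient separately gives $\Phi_\lambda(\zeta)\le\sum_k\sum_{I\in\mathcal I_k}(|\ip{h_I}{\zeta}|-t_k)_+^2$.
Each summand has expectation at most $2\sigma^2\exp\{-t_k^2/(2\sigma^2)\}$.
Since the $a_k$ form a geometric sequence,
\[
\EE\Phi_\lambda(\zeta)\le2\sigma^2x\Big\{\sum_{k:\,a_k<1}a_k+\sum_{k:\,a_k\ge1}a_k\ee^{-\sqrt{a_k}/200}\Big\}\le C\sigma^2x .
\]

For the second bound, let $P$ be the isotonic projection in $\RR^\ell$ and write $u=Pu+q$.
Then $\norm u^2=\norm{Pu}^2+\norm q^2$, and the partial sums $Q$ of $q$ are nonnegative with $Q_\ell=0$.
If $Q_i>0$, then $\nabla_iq=\nabla_iu$.
If $Q_i=0$, then $\nabla_iq\le0$ by \eqref{eq:abel}.
Hence $\TV_-(q)\le\TV_-(u)$.
Also $q_1\ge0\ge q_\ell$, so $\TV(q)=2\TV_-(q)+q_\ell-q_1\le2\TV_-(u)$.
By Lemma \ref{lem:facts}(iii), it follows that
\[
\Phi^-_\lambda(\zeta)\le\norm{P\zeta}^2+\Phi_{\lambda/2}(\zeta).
\]
Taking expectations and using Lemma \ref{lem:facts}(iv) completes the proof.
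\end{proof}

\end{document}
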